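\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\hh}{\hat h}

\begin{document}

\title{On points of small height on quadratic twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider an elliptic curve
\begin{equation}\label{E}
E:\ y^2=x^3+ax+b \qquad (a,b\in\Z),
\end{equation}
put $H(E)=\max\{2,|a|^3,b^2\}$, and write $E^{(D)}$ for its twist by a square free integer $D$. Coates, Kim, Liang and Zhao \cite{CKLZ}, developing a method of Zhao \cite{Z}, bounded from below the power of 2 in the central $L$-values of such twists for certain curves with complex multiplication, with a view to extending Tian's theorems \cite{T} on twists of rank one. Much has happened since. Burungale and Flach \cite{BF} proved the full Birch--Swinnerton-Dyer formula for these curves in analytic rank zero, and Smith \cite{Sm2} determined the distribution of $2^\infty$-Selmer coranks in every quadratic twist family over $\Q$. The recent preprints \cite{O1}, \cite{O2} announce Goldfeld's conjecture, and the full formula in rank at most one, for all elliptic curves over $\Q$. In rank one, however, the formula controls only the product of the regulator and the order of the Tate--Shafarevich group, and does not say how large a generator is. Le Boudec \cite{LB} conjectured that, for almost all $D$, every point of infinite order on $E^{(D)}$ has canonical height at least $|D|^{1/2-\varepsilon}$. He proved, in our normalization, the lower bound $(1/2-\varepsilon)\log|D|$.

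This note gives a power saving for the number of twists with $|D|\leq X$ having a point of infinite order and of height at most $A\log X$. Here $A$ is arbitrarily large, but $D$ is required to factor suitably. The saving is uniform enough for the exceptional set to be chosen \emph{independently of the curve}. Thus, given $A\geq2$, we find $\eta\gg 1/\log A$ and $\delta\gg 1/(A\log^2A)$ with the following property. Apart from $O_A(X^{1-\delta})$ exceptions, if $|D|\leq X$ and $D$ has no prime factor exceeding $X^\eta$, then
\begin{equation}\label{main}
\hh(P)>A\log X
\end{equation}
for every elliptic curve $E$ with $H(E)\leq X^\delta$ and every $P$ of infinite order in $E^{(D)}(\Q)$ (see Theorem \ref{count} and Corollary \ref{friable}). No hypothesis is made on complex multiplication, reduction or rational torsion, and none of the deep results just quoted is used. Because the saving is a power of $X$, the result remains meaningful in very thin families, and in the last section we apply it to some twists of $X_0(49)$ which all have rank one. We fall short of a power saving for all $D$: the method gives nothing new for prime $D$, and \eqref{main} is far from the conjectured size.

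The starting point is the averaging theorem of \cite{CKLZ}, by which a sum of $L$-values over $2^m$ twists is $2^m$ times a trace. Tian \cite{T} uses the analogous relation for Heegner points. We show that \emph{arbitrary} points satisfy such a relation, once a limited amount of Galois data has been made to agree. The idea of adding cocycles over a cube of twists, and of finding good cubes by a density argument, is due to Smith \cite{Sm1}. The use of inertia to bound heights in abelian extensions comes from Amoroso and Dvornicich \cite{AD}, and from Baker \cite{Ba} for elliptic curves. For recent progress on the related problem of averaging class numbers of real quadratic forms, see Diao \cite{Di}.

\section{Sums over cubes of twists}

Fix the curve \eqref{E}, with discriminant $\Delta=-16(4a^3+27b^2)$, so that $\Delta$ is even and $|\Delta|\leq H(E)^{10}$. The symbols $c_1,c_2,c_3$ will denote positive absolute constants. Put $G=\Gal(\Qb/\Q)$ and $\chi_D(\sigma)=\sigma(\sqrt D)/\sqrt D$. We make the usual identification
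$$
E^{(D)}(\Q)=\{P\in E(\Qb):\ \sigma P=\chi_D(\sigma)P\ \text{ for all }\sigma\in G\}.
$$
Let $L=\Q(E[2])$. Let $L_0$ be the compositum of the quadratic extensions of $L$ which are unramified at all finite primes not dividing $\Delta$. It is Galois over $\Q$.

\begin{lem}\label{sigma}
There is a subset $\Sigma$ of $G$, with at most $c_1\log H(E)$ elements, whose image generates $\Gal(L_0/\Q)$.
\end{lem}

\begin{proof}
Let $S$ be the set of primes of $L$ dividing $\Delta$, so that $\#S\leq 6\log_2|\Delta|$. Each of the quadratic extensions in question is of the form $L(\sqrt\alpha)$, where $\alpha$ has even order at all primes outside $S$. By the $S$-unit theorem, the group of such $\alpha$ modulo squares has dimension at most $6+\#S+\log_2h_L$ over $\mathbb F_2$, where $h_L$ is the class number of $L$. The discriminant $d_L$ of the splitting field of our cubic satisfies $|d_L|\leq|\Delta|^3$. Every ideal class contains an integral ideal of norm at most $|d_L|^{1/2}$, whence $h_L\leq\zeta_L(2)|d_L|\leq\zeta(2)^6|\Delta|^3$. As $\Gal(L/\Q)$ is generated by two elements, the lemma follows.
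\end{proof}

Fix such a set $\Sigma$, and elements $g_1,\dots,g_6$ of $G$ whose restrictions exhaust $\Gal(L/\Q)$. For each prime $p\nmid\Delta$, choose an element $\tau_p$ of an inertia group at $p$ whose image generates the tame quotient topologically, and put $\tau_{p,j}=g_j\tau_pg_j^{-1}$. These elements fix $L$, since $L$ is unramified at $p$. Define
$$
\Gamma=\Sigma\cup\{\tau_{p,j}:\ p\nmid\Delta,\ 1\leq j\leq6\}.
$$

\begin{lem}\label{gen}
Let $M$ be a finite Galois extension of $\Q$ containing $L_0$, such that $\Gal(M/L)$ is a $2$-group. Then the image of $\Gamma$ generates $\Gal(M/\Q)$.
\end{lem}

\begin{proof}
Let $J$ be the subgroup generated, and put $N=\Gal(M/L)$. As $J$ maps onto $\Gal(L_0/\Q)$, the group $J\cap N$ maps onto $\Gal(L_0/L)$, and it suffices to prove that $J\cap N=N$. If this fails, then $J\cap N$ lies in a subgroup of index 2 of the $2$-group $N$, and so fixes a quadratic extension $L'$ of $L$. For any prime of $L$ above $p\nmid\Delta$, its inertia group in $\Gal(L'/L)$ is generated by one of the $\tau_{p,j}$, and is therefore trivial. Hence $L'\subset L_0$. But then $L'$ is fixed by $\Gal(L_0/L)$, which is absurd.
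\end{proof}

Now fix an integer $m\geq2$. Given $P\in E^{(D)}(\Q)$, choose $Q\in E(\Qb)$ with $2^{m-1}Q=P$, and define
$$
\xi(\sigma)=\chi_D(\sigma)\,\sigma Q-Q\qquad(\sigma\in G).
$$
We call $\xi$ a \emph{cocycle of $P$}. It takes values in $E[2^{m-1}]$, and satisfies
\begin{equation}\label{coc}
\xi(\sigma\tau)=\xi(\sigma)+\chi_D(\sigma)\,\sigma\xi(\tau).
\end{equation}
The field $\Q(\sqrt D,E[2^{m-1}],Q)$ is unramified at the primes not dividing $D\Delta$ (see \cite{Si1}, Chapter VIII, \S1), and so
\begin{equation}\label{unr}
\xi(\tau_{p,j})=0\qquad\text{when }p\nmid D\Delta.
\end{equation}

Put $V=\{0,1\}^m$. By a \emph{cube} we mean a family of square free integers of the form
\begin{equation}\label{cube}
D_v=a_0\,a_1(v_1)\cdots a_m(v_m)\qquad(v\in V),
\end{equation}
where $a_0$ is a non-zero integer and, for $1\leq i\leq m$, $a_i(0)$ and $a_i(1)$ are distinct positive integers. Since every $D_v$ is square free, the $m+1$ integers $a_0$ and $a_i(0)a_i(1)$ are pairwise coprime. In particular, the $D_v$ are distinct. We write $\chi_v$ for $\chi_{D_v}$, and $F$ for the field generated over $\Q$ by all the $\sqrt{D_v}$.

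\begin{defn}
A family of points $P_v\in E^{(D_v)}(\Q)$ on a cube is \emph{coherent} if cocycles $\xi_v$ of the $P_v$ can be chosen so that, for each $\gamma\in\Gamma$, the function $v\mapsto\xi_v(\gamma)$ depends on at most one coordinate of $v$. This coordinate may vary with $\gamma$.
\end{defn}

\begin{thm}\label{div}
If the family $(P_v)$ is coherent, then $\sum_{v\in V}P_v$ belongs to $2^{m-1}E(F)$.
\end{thm}

\begin{proof}
By a character of $V$ we mean a function $v\mapsto(-1)^{w_1v_1+\dots+w_mv_m}$ with $w\in V$. Let $\mathcal M$ be the additive group generated by the products $\psi f$, where $\psi$ is a character and $f:V\to E[2^{m-1}]$ depends on at most one coordinate. If $f$ depends only on $v_i$, then the sum of $\psi$ over the other $m-1$ coordinates is $0$ or $\pm2^{m-1}$, and this annihilates the values of $f$. Therefore
\begin{equation}\label{zero}
\sum_{v\in V}\phi(v)=0\qquad\text{for all }\phi\in\mathcal M.
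\end{equation}
The group $\mathcal M$ is stable under multiplication by characters, and under the action of $G$ on the values. By \eqref{cube}, for each $\sigma\in G$ the function $v\mapsto\chi_v(\sigma)$ is a character up to sign. Hence \eqref{coc} shows that the set $J$ of those $\sigma\in G$ for which $v\mapsto\xi_v(\sigma)$ lies in $\mathcal M$ is closed under multiplication. By coherence, it contains $\Gamma$.

Let $Q_v$ be the point defining $\xi_v$, and let $M$ be the field obtained from $L_0F$ by adjoining $E[2^{m-1}]$ and all the $Q_v$. This is a finite Galois extension of $\Q$, and each $\xi_v$ factors through $\Gal(M/\Q)$. Its degree over $L$ is a power of 2. Indeed, the kernel of $GL_2(\Z/2^{m-1}\Z)\to GL_2(\Z/2\Z)$ is a $2$-group, and the Galois group of $M$ over $L_0F(E[2^{m-1}])$ embeds in a product of copies of $E[2^{m-1}]$. Lemma \ref{gen} now gives $J=G$. Thus $\sum_v\xi_v(\sigma)=0$ for every $\sigma$, by \eqref{zero}. When $\sigma$ fixes $F$, this says that $\sigma$ fixes $\sum_vQ_v$. So this point belongs to $E(F)$, and the theorem follows.
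\end{proof}

\section{Reduction at the ramified primes}

Let $h$ be the absolute logarithmic Weil height, and let
$$
\hh(P)=\lim_{n\to\infty}4^{-n}h(x(2^nP))
$$
be the canonical height on $E(\Qb)$. It is a quadratic form, invariant under $G$, and positive on the points of infinite order. By Theorem 1.1 of \cite{Si2}, we have
\begin{equation}\label{diff}
|\hh(P)-h(x(P))|\ll\log H(E)
\end{equation}
for all non-zero $P\in E(\Qb)$, with an absolute implied constant. In this section, we turn the divisibility of Theorem \ref{div} into an inequality.

\begin{thm}\label{ht}
Let $(P_v)$ be a coherent family of points of infinite order on the cube \eqref{cube}. Then
$$
\max_{v\in V}\hh(P_v)\ \geq\ 2^{m-4}\bigl(\log|a_0|-c_2\log H(E)\bigr).
$$
\end{thm}

\begin{proof}
Taking $c_2\geq10$, we may assume that the set $T$ of primes which divide $a_0$ but not $\Delta$ is non-empty. A prime $p\in T$ is odd and divides every $D_v$ exactly once. Its inertia group in $\Gal(F/\Q)$ therefore has order 2, and is generated by an element $\sigma$ which changes the sign of every $\sqrt{D_v}$. This description shows that $\sigma$ is the same for all $p\in T$. By Theorem \ref{div}, there is a point $R\in E(F)$ with $2^{m-1}R=\sum_vP_v$. Put $Z=R-\sigma R$, so that
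$$
2^{m-1}Z=2\sum_{v\in V}P_v.
$$
The $\chi_v$ are distinct and $\hh$ is invariant under $G$, so the $P_v$ are pairwise orthogonal. Hence
\begin{equation}\label{orth}
2^{-m}\sum_{v\in V}\hh(P_v)=2^{m-4}\,\hh(Z),
\end{equation}
and in particular $Z\neq0$.

Let $\mathfrak p$ be any prime of $F$ above some $p\in T$. The equation \eqref{E} has good reduction at $\mathfrak p$, and $\sigma$ acts trivially on the residue field. Thus $Z$ reduces to the origin, and so $\mathrm{ord}_{\mathfrak p}\,x(Z)\leq-2$. As $p$ has ramification index 2, we have $\sum_{\mathfrak p\mid p}\log N\mathfrak p=\frac12[F:\Q]\log p$. Keeping only these places in the definition of the Weil height, we obtain
$$
h(x(Z))\ \geq\ \sum_{p\in T}\log p\ \geq\ \log|a_0|-\log|\Delta|.
$$
The theorem now follows from \eqref{diff} and \eqref{orth}.
\end{proof}

\section{The counting argument}

We must next find coherent families inside any large set of twists. The tool is a standard form of a theorem of Erd\H{o}s \cite{Er}, whose short proof we include.

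\begin{lem}\label{box}
Let $0<\rho\leq1$, and let $I_1,\dots,I_n$ be finite sets, each with at least $(2/\rho)^{2^{n-1}}$ elements. Then every subset $B$ of $I_1\times\dots\times I_n$ of density at least $\rho$ contains a product of $n$ sets of two elements.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\beta\geq\rho$ be the density of $B$, and write $B_s$ for its fibre above $s\in I_1$. By the Cauchy--Schwarz inequality, the density of $B_s\cap B_t$, averaged over all pairs $(s,t)$, is at least $\beta^2$. The pairs with $s=t$ contribute $\beta/\#I_1\leq\beta^2/2$ to this average. So there are $s\neq t$ for which $B_s\cap B_t$ has density at least $\rho'=\rho^2/2$. Since $2/\rho'=(2/\rho)^2$, the inductive hypothesis applies to this set.
\end{proof}

From now on, the curve $E$ is allowed to vary. Let $m\geq2$ and $0<\eta<1$, and put
\begin{equation}\label{par}
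\theta=\frac{\eta}{2^{m+1}},\qquad\delta=\frac{c_3\theta}{m},\qquad\text{where }\ c_3=\min\Bigl\{1,\frac1{4c_1},\frac1{c_2}\Bigr\}.
\end{equation}

\begin{defn}
A square free integer $D$ with $|D|\leq X$ is \emph{exceptional} for $E$ if there are a factorization
$$
D=a_0a_1\cdots a_m,\qquad |a_0|,a_1,\dots,a_m\geq X^\eta,
$$
and a point $P\in E^{(D)}(\Q)$ of infinite order, such that $\hh(P)\leq2^{m-5}\log|a_0|$.
\end{defn}

\begin{thm}\label{count}
Suppose that $X$ is sufficiently large in terms of $m$ and $\eta$. Then at most $X^{1-\delta}$ integers are exceptional for one or more of the curves $E$ with $H(E)\leq X^\delta$.
\end{thm}

\begin{proof}
There are at most $9X^{5\delta/6}$ such curves, and $\theta\geq2\delta$. So it is enough to show that each of them has fewer than $X^{1-\theta}$ exceptional integers. Suppose that this is false for $E$. For each exceptional $D$, choose a factorization and a point as in the definition, and a cocycle $\xi$ of this point. We define the \emph{type} of $D$ to consist of the following data:
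\begin{enumerate}
\item[(i)] the powers $Y_0,\dots,Y_m$ of 2 such that $Y_i\leq|a_i|<2Y_i$;
\item[(ii)] the restriction of $\xi$ to $\Sigma$;
\item[(iii)] for each $i=0,\dots,m$, the list of the vectors $(\xi(\tau_{p,1}),\dots,\xi(\tau_{p,6}))$, as $p$ runs in increasing order over the primes dividing $a_i$ but not $\Delta$.
\end{enumerate}
The primes themselves are not recorded in (iii). There are $X^{o(1)}$ possibilities for (i). The same is true for (iii), because $D$ has $O(\log X/\log\log X)$ prime factors and $E[2^{m-1}]$ has $4^{m-1}$ elements. Both estimates are independent of $E$. By Lemma \ref{sigma} and \eqref{par}, the number of possibilities for (ii) is at most
$$
4^{mc_1\log H(E)}\leq X^{2c_1m\delta}\leq X^{\theta/2}.
$$
Hence, for large $X$, at least $2X^{1-2\theta}$ exceptional integers have the same type. The total number of tuples $(a_0,\dots,a_m)$ in the ranges (i) of this type, with $a_1,\dots,a_m$ positive, is $2Y_0\cdots Y_m\leq2X$. We can therefore fix $a_0$ so that the tuples $(a_1,\dots,a_m)$ coming from exceptional integers of this type have density at least $\rho=X^{-2\theta}$ in the product of the sets $I_i=[Y_i,2Y_i)\cap\Z$. For large $X$, we have
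$$
\#I_i>\tfrac12X^\eta\geq2^{2^{m-1}}X^{\eta/2}=(2/\rho)^{2^{m-1}}.
$$
Thus Lemma \ref{box} gives a cube $(D_v)$ of exceptional integers of one type, whose chosen factorizations are those in \eqref{cube}.

We claim that the chosen points $P_v$ form a coherent family. If $\gamma\in\Sigma$, then $\xi_v(\gamma)$ is constant by (ii). Now let $\gamma=\tau_{p,j}$. If $p$ divides $a_0$, then $\xi_v(\gamma)$ is constant by (iii), and if $p$ divides no $D_v$, it is zero by \eqref{unr}. In the remaining case, $p$ divides $a_i(0)a_i(1)$ for exactly one $i\geq1$. When $p\nmid a_i(v_i)$, we have $p\nmid D_v$, and so $\xi_v(\gamma)=0$. When $p\mid a_i(v_i)$, the value $\xi_v(\gamma)$ is read off from the $i$-th list in (iii), at a position determined by $p$ and $a_i(v_i)$. So $\xi_v(\gamma)$ depends only on $v_i$, proving the claim.

Finally, \eqref{par} gives $c_2\log H(E)\leq\frac14\eta\log X\leq\frac14\log|a_0|$. By Theorem \ref{ht}, some $P_v$ has height greater than $2^{m-5}\log|a_0|$. This contradicts the choice of $P_v$.
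\end{proof}

\begin{cor}\label{friable}
For every $A\geq2$, there are positive numbers $\eta\gg1/\log A$ and $\delta\gg1/(A\log^2A)$, the implied constants being absolute, with the following property. For all but $O_A(X^{1-\delta})$ of the square free $D$ with $|D|\leq X$ and with no prime factor exceeding $X^\eta$, the inequality \eqref{main} holds for all $E$ with $H(E)\leq X^\delta$ and all $P\in E^{(D)}(\Q)$ of infinite order.
\end{cor}

\begin{proof}
Take $m=\lceil\log_2A\rceil+7$ and $\eta=1/(8m)$, and define $\delta$ by \eqref{par}. We may discard the $D$ with $|D|<X^{1/2}$. For any other $D$, form $a_1,\dots,a_m$ in turn, each time multiplying together unused prime factors of $D$ until the product first reaches $X^\eta$. Each $a_i$ is less than $X^{2\eta}$, so the process can be completed, and the remaining factor satisfies $|a_0|\geq X^{1/4}$. Then $2^{m-5}\log|a_0|\geq A\log X$, and Theorem \ref{count} applies.
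\end{proof}

The condition on the prime factors can be greatly weakened, at the expense of a smaller $\delta$.

\begin{cor}\label{most}
Let $A\geq2$, $m=\lceil\log_2A\rceil+7$ and $0<\eta<1/(4m)$, and define $\delta$ by \eqref{par}. For all but $O_{A,\eta}(X^{1-\delta})$ of the square free $D$ with $|D|\leq X$ which have at least $m$ prime factors in $[X^\eta,X^{1/(4m)}]$, the inequality \eqref{main} holds for all $E$ with $H(E)\leq X^\delta$ and all $P\in E^{(D)}(\Q)$ of infinite order.
\end{cor}

\begin{proof}
Take $m$ of these prime factors for $a_1,\dots,a_m$. If $|D|\geq X^{1/2}$, then again $|a_0|\geq X^{1/4}$, and we conclude as before.
\end{proof}

The sum of $1/p$ over the primes in the above interval tends to $\log(1/(4m\eta))$ as $X\to\infty$. So, by the Tur\'an--Kubilius inequality, the upper density of the integers not covered by Corollary \ref{most} tends to zero with $\eta$.

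\section{Regulators}

We end by returning to complex multiplication. Let $E$ be the curve $X_0(49)$, which has complex multiplication by the ring of integers of $\Q(\sqrt{-7})$, written in any fixed form \eqref{E}. Let $\mathcal P$ be the set of primes which are congruent to 1 modulo 4 and inert in both $\Q(\sqrt{-7})$ and $\Q(\sqrt{-19})$. It has density $1/8$. We need the following special case of a theorem of Coates, Li, Tian and Zhai (\cite{CLTZ}, Theorem 1.3, with $l_0=19$): if $R$ is any product of distinct primes in $\mathcal P$, then $E^{(-19R)}(\Q)$ has rank one. Write $\mathrm{Reg}(R)$ for the canonical height of a generator of this group modulo torsion. For $K>1$, let $\mathcal R_K(X)$ be the set of such $R\leq X/19$ whose prime factors are all at most $(\log X)^K$.

\begin{thm}
For every $A\geq2$, there are $K>1$ and $\kappa>0$ such that
$$
\mathrm{Reg}(R)>A\log X
$$
for all but a proportion $O_A(X^{-\kappa})$ of the integers $R$ in $\mathcal R_K(X)$.
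\end{thm}

\begin{proof}
Let $\eta$ and $\delta$ be as in Corollary \ref{friable}, and take $K=2/\delta$. Put $y=(\log X)^K$ and $r=\lfloor\log(X/19)/\log y\rfloor$. For large $X$, the number $n$ of primes in $\mathcal P$ up to $y$ is at least $y/(9\log y)$. The product of any $r$ of them lies in $\mathcal R_K(X)$, whence
$$
\#\mathcal R_K(X)\ \geq\ \binom nr\ \geq\ (n/r)^r\ \geq\ X^{1-\delta/2-o(1)}.
$$
Once $X$ is large, we have $\max\{y,19\}\leq X^\eta$ and $H(E)\leq X^\delta$. Corollary \ref{friable} then shows that only $O_A(X^{1-\delta})$ of the integers $D=-19R$ can violate \eqref{main}. So we may take $\kappa=\delta/3$.
\end{proof}

\end{document}
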